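\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\B}[1]{\mathrm{B}(#1)}
\allowdisplaybreaks

\title{Sharp boundaries for admissibility in the Normal means problem under unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study admissibility, among all estimators, of generalized Bayes estimators of a
multivariate normal mean when the variance is unknown. Maruyama and Strawderman (2017)
located the boundary for a weaker, SURE-based property called quasi-admissibility, and
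conjectured that it is also the boundary for admissibility. We replace their boundary by an
exact integral test and prove the conjecture, including the critical case. For scale mixtures
of normals with a regularly varying mixing density, admissibility holds exactly when it holds
under known variance. For arbitrary spherically symmetric priors we find the sharp constants
in the logarithmic boundary, with and without monotonicity of the shrinkage function.
Some regularity is necessary: we construct generalized Bayes estimators that are
quasi-admissible and admissible among equivariant estimators, but inadmissible.
\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that we observe independent variables
\begin{equation}
X\sim N_p(\theta,\sigma^2I_p),\quad S\sim\sigma^2\chi^2_n,\qquad p\geq3,\ n\geq1,
\end{equation}
with neither $\theta$ nor $\sigma^2$ known, and that $\theta$ is estimated under the loss
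$\|\delta-\theta\|^2/\sigma^2$. The estimators equivariant under rotations and changes of scale are
\begin{equation}\label{eq:delta}
\delta_\phi=\{1-\phi(W)/W\}X,\qquad W=\|X\|^2/S.
\end{equation}
Unless qualified, ``admissible'' means admissible among all estimators. Put
\[
c_{p,n}=\frac{p-2}{n+2},\qquad \beta_\star=\frac{2(p+n)}{(n+2)^2}.
\]
Let $\varPhi$ be the class of locally absolutely continuous $\phi$ on $[0,\infty)$ for which
$\phi^2(W)/W$ and $\{1+|\phi(W)|\}|\phi'(W)|$ always have finite expectation. For
$\phi\in\varPhi$, the identity of \citet{Stein81} and its chi-square analogue give the unbiased
risk estimate (SURE) $p+(n+2)D_\phi(W)$, where
\[
D_\phi(w)=\frac{\{\phi(w)-2c_{p,n}\}\phi(w)}{w}-\frac{4}{n+2}\phi'(w)\{1+\phi(w)\}.
\]
We call $\delta_\phi$ \emph{quasi-admissible} if $g\equiv0$ is the only $g\in\varPhi$ with
$D_{\phi+g}\leq D_\phi$ almost everywhere. Under known variance this notion was studied by
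\citet{Brown88} and \citet{Rukhin95}, and admissibility itself was essentially characterized by
\citet{Brown71}.

For unknown variance, consider the condition
\[
\B{b}:\qquad \phi(w)\geq c_{p,n}-\frac{b\beta_\star}{\log w}\quad\text{for all large }w.
\]
\citet{MS17} work in a class $\varPhi_A\subset\varPhi$ whose members are, among other things,
nonnegative, zero at the origin and ultimately monotone. Their main theorem says that
$\delta_\phi$ is quasi-admissible under $\B{b}$ with $b<1$, and is not quasi-admissible under the
reverse inequality with $b>1$. They conjecture that the generalized Bayes estimators in the
first group are admissible. They also conjecture that quasi-admissibility and admissibility
agree for the priors
\begin{equation}\label{eq:mixture}
\theta\mid\xi,\sigma^2\sim N_p\Bigl(0,\frac{1-\xi}{\xi}\sigma^2I_p\Bigr),\qquad
\xi\sim\Pi\text{ on }(0,1],\qquad \sigma^2\sim\frac{d\sigma^2}{\sigma^2},
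\end{equation}
with $\Pi(d\xi)=\xi^{\kappa}L(1/\xi)d\xi$, $\kappa=-2$ and $L(y)=(\log y)^b$, $b>0$.

There has been substantial progress since. \citet{MS20} proved admissibility \emph{within the
equivariant class} for smooth priors that include such logarithmic tails with $b<1$.
Among all estimators, \citet{MS21a} treated proper beta mixing distributions, and \citet{MS23}
treated $\Pi(d\xi)=\xi^\kappa(1-\xi)^{\kappa'}d\xi$ with $-2<\kappa\leq-1$, $\kappa'>-1$, or with
$\kappa=-2$, $\kappa'\geq0$. See also \citet{MKS23}. We know of no earlier proof of
admissibility for $\kappa=-2$ with unbounded $L$, which is the range at issue in the conjectures.

Our results involve the integral
\begin{equation}\label{eq:J}
J(\phi)=\int_1^\infty\exp\left(-\frac{n+2}{2}\int_1^w
\frac{c_{p,n}-\phi(v)}{1+\phi(v)}\frac{dv}{v}\right)\frac{dw}{w}.
\end{equation}
Section \ref{sec:quasi} shows that quasi-admissibility is equivalent to $J(\phi)=\infty$.
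In Sections \ref{sec:Bayes} and \ref{sec:counter}, $\delta_\phi$ is generalized Bayes for
$d\sigma^2/\sigma^2$ together with an \emph{arbitrary} spherically symmetric measure on
$\theta/\sigma$, and we prove the following.
\begin{description}
\item[General $\phi$:] $\B{1/2}$ implies admissibility. The constant $1/2$ is sharp.
\item[Ultimately monotone $\phi$:] $\B{1}$ implies admissibility, which proves the first
conjecture. More generally, under $\B{2}$ admissibility is equivalent to $J(\phi)=\infty$.
The constants $1$ and $2$ are sharp.
\item[Scale mixtures:] Under \eqref{eq:mixture}, if $\phi$ has a limit at infinity, then
admissibility is equivalent to $J(\phi)=\infty$. This proves the second conjecture, for every
$\kappa$ and every slowly varying $L$. If $\phi$ has no limit, a prior can give an admissible
estimator under known variance and an inadmissible one under unknown variance.
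\end{description}
Section \ref{sec:cr} contains concluding remarks. The lemmas are proved in the Appendix.
Throughout, $C$ is a finite positive constant that may change from line to line.

\section{Quasi-admissibility}\label{sec:quasi}
Put $a=(n+2)/2$ and $q=(p+n)/2$, so that $1+c_{p,n}=q/a$ and $\beta_\star=q/a^2$. We use the
variable $t=\log w$. For $\phi>-1$ define $\alpha$, and up to a constant factor $A>0$, by
\begin{equation}\label{eq:alphaA}
\alpha(t)=\frac{q}{1+\phi(e^t)},\qquad A'(t)=\{\alpha(t)-a\}A(t).
\end{equation}
Then
\begin{equation}\label{eq:translate}
J(\phi)=\infty\iff\int_0^\infty\frac{dt}{A(t)}=\infty,\qquad
\B{b}\iff\alpha(t)-a\leq\frac{b}{t-b/a}\ \text{ for large }t.
\end{equation}
In particular $\B{1}$ implies $J(\phi)=\infty$, while the reverse of $\B{b}$ with $b>1$ implies
$J(\phi)<\infty$. So the next result contains Theorem 2.1 of \citet{MS17} and decides the case
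$b=1$. Its proof adapts the Riccati argument used under known variance by \citet{Brown88},
\citet{DS97} and \citet{Maruyama07}.

\begin{thm}\label{thm:quasi}
Suppose $\phi\in\varPhi$, $\phi(0)<c_{p,n}$ and $\inf\phi>-1$. Then $\delta_\phi$ is
quasi-admissible if and only if $J(\phi)=\infty$. If $J(\phi)<\infty$, it is inadmissible.
\end{thm}
\begin{proof}
Note that $\alpha$ is bounded. Regard $G=g^2+2(1+\phi)g$ as a function of $t$. Direct calculation gives
\begin{equation}\label{eq:riccati}
aw(D_\phi-D_{\phi+g})=G'-aG+2qg=(AG)'/A-\alpha g^2.
\end{equation}
Suppose this is nonnegative for some nonzero $g\in\varPhi$. Then $j=AG$ is nondecreasing, and
$j(-\infty)=0$ because $\phi(0)<c_{p,n}$. Hence $j\geq C^{-1}$ for large $t$. There
$g\leq G^{1/2}$, so that $(G^{1/2})'\geq aG^{1/2}/2-q$. If $G^{1/2}$ ever exceeded $2q/a$, we
would get $G\geq C^{-1}e^{at}$ for large $t$. But $E[|G|/W]<\infty$ at $\theta=0$ requires
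$\int^\infty Ge^{-at}dt<\infty$. So $G$, and with it $1/A=G/j$, is bounded for large $t$. Next,
\[
g^2\geq\frac{G^2}{4\{(1+\phi)^2+G\}}\geq C^{-1}\alpha^2G^2 .
\]
Thus $-(1/j)'\geq C^{-1}\alpha^3/A$ and $\int^\infty\alpha^3/A<\infty$. Integrating
$(1/A)'=(a-\alpha)/A\geq(a/2-C\alpha^3)/A$ now gives $J(\phi)<\infty$.

Conversely, let $J(\phi)<\infty$. Take $C_0>\sup\alpha^3/(4q^2)$ and a smooth nondecreasing $\chi$
equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Set
\[
j(t)=\frac{\chi(t)}{C_0\int_t^\infty A^{-1}},\qquad G=j/A,\qquad g=\{(1+\phi)^2+G\}^{1/2}-(1+\phi).
\]
Since $A'/A$ is bounded, so are $G$, $G'$ and $g$, and $|dg/dw|\leq|\phi'|+C/w$. Hence $g$ and
$\phi+g$ belong to $\varPhi$. As $0\leq g\leq\alpha G/(2q)$, we have
$j'\geq C_0j^2/A\geq\alpha Ag^2$, strictly for $t\geq1$. By \eqref{eq:riccati},
$\delta_{\phi+g}$ improves on $\delta_\phi$ in SURE and therefore in risk.
\end{proof}

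\section{Admissibility of generalized Bayes estimators}\label{sec:Bayes}
Let $\eta=1/\sigma^2$ and
\[
\lambda=\eta\|\theta\|^2/2,\qquad Y=\eta\|X\|^2/2,\qquad Z=\eta S/2.
\]
The prior is the product of $d\eta/\eta$ and a spherically symmetric measure on
$\mu=\eta^{1/2}\theta$. Let $\nu$ be the induced measure on $\lambda$. We assume only that
$0<\int e^{-\varepsilon\lambda}\nu(d\lambda)<\infty$ for every $\varepsilon>0$, so that the
posterior exists. Write $\delta_\nu$ for the generalized Bayes estimator, $f_\lambda$ for the
density of $Y$, and $f=\int f_\lambda\,\nu(d\lambda)$. On the sample space we use
$t=\log w$ and $r=\log(\|x\|^2/2)$. The posterior law of $(\lambda,Y,Z)$ depends only on $t$,
and $E_t$ denotes expectation under it. Note that $\log Y=t+\log Z$.

We begin with two lemmas.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\delta_\nu=\delta_\phi$, where $\phi$ is analytic on $[0,\infty)$, $\phi(0)=0$ and
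$-1<\phi(w)\leq w$. The functions in \eqref{eq:alphaA} are
\begin{equation}\label{eq:Aint}
\alpha(t)=E_t[Z],\qquad A(t)=\frac1{\Gamma(a)}\int_0^\infty z^{a-1}e^{-z}f(e^tz)\,dz.
\end{equation}
\item If $\alpha$ is bounded, so are $E_t[e^{Z/2}]$ and $\alpha'$. If $\phi$ is also bounded,
it satisfies the assumptions of Theorem \ref{thm:quasi}.
\item The function $A^*(t)=A(t)E_t[Z^{-5/4}]$ satisfies
\begin{equation}\label{eq:Astar}
A^*(t)\leq C\int_0^\infty e^{-x/4}A(t-x)\,dx.
\end{equation}
It is integrable at $-\infty$. If $\alpha(t)\to a$ as $t\to\infty$, then $A^*\leq CA$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{ap:basic}.\end{proof}

For a smooth positive function $h(\tau,r)$ on $\mathbb{R}^2$ define
\[
\cE_h(t)=A(t)\int_{\mathbb{R}}\frac{(E_t[\mathcal{L}h])^2}{E_t[Zh]}\,dr,\qquad
\mathcal{L}h=q\Bigl(1-\frac{Z}{\alpha(t)}\Bigr)h-\partial_rh,
\]
where $h$ and $\partial_rh$ are evaluated at $(t+\log Z,r)$. We use families $h=h_N$, indexed by
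large $N$, such that
\begin{enumerate}[label=H\arabic*]
\item\label{H1} $h\leq2$, $\int h(\tau,r)dr\leq CN$, and $h\to1$ pointwise as $N\to\infty$;
\item\label{H2} $|\partial_\tau h|+|\partial_rh|+|\partial_\tau\partial_rh|+|\partial_r^2h|\leq Ch/N$.
\end{enumerate}
Constants never depend on $N$, or on $T$ below.

\begin{lemma}\label{lem:blyth}
Suppose that $\alpha$ is bounded and that $A\leq\bar A$ on $[0,\infty)$, where $\log\bar A$ is
Lipschitz, $(\log\bar A)'\to0$ and $\int_0^\infty1/\bar A=\infty$. Put $N=\int_0^T1/\bar A$.
\begin{enumerate}
\item If a family satisfying \ref{H1} and \ref{H2} has
\begin{equation}\label{eq:H3}
\int_{-\infty}^T\cE_h(t)\,dt=O(1)\quad\text{as }T\to\infty,
\end{equation}
then $\delta_\nu$ is admissible.
\item Every family satisfying \ref{H1} and \ref{H2} has $\cE_h\leq CA^*/N$.
\item With no further assumption, $\delta_\nu$ is admissible within the class \eqref{eq:delta}.
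\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{ap:blyth}.\end{proof}

The lemma rests on the method of \citet{Blyth51}, with a cutoff in $\lambda$ of the kind used by
\citet{BH82} and \citet{MS21b}. Matching its width to that of a second cutoff is an idea of
\citet{MS23}, whose second cutoff is a function of $\eta$. Ours is instead nearly constant along
the level curves of
\begin{equation}\label{eq:v}
v=\Lambda(t)-r,\qquad\Lambda(t)=\{at+\log A(t)\}/q,\qquad\Lambda'=\alpha/q.
\end{equation}
The reason is that a Bayes estimator depends only on the level sets of the marginal density
divided by $s^{n/2-1}$, and this ratio is proportional to $e^{qv}$. Put $U_N(v)=\sech(v/N)$.

\subsection{Arbitrary spherically symmetric priors}
Let $\varpi(x)=(1+x^{-5/4})e^{-x}$ for $x>0$ and $\varpi(x)=e^{ax}$ for $x<0$.

\begin{lemma}\label{lem:general}
Suppose $\alpha$ is bounded. Then $h(\tau,r)=U_N(\Lambda(\tau)-r)$ satisfies \ref{H1} and
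\ref{H2}. For each $C_1$ there is $C$ such that, for large $N$ and all $t$ with $A^*(t)\leq C_1A(t)$,
\begin{equation}\label{eq:good}
\cE_h(t)\leq\frac{C}{N}A(t)\left(\int_{\mathbb{R}}\varpi(x)|\alpha(t)-\alpha(t-x)|\,dx\right)^2.
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{ap:general}.\end{proof}

\begin{thm}\label{thm:main}
Let $\delta_\nu=\delta_\phi$.
\begin{enumerate}
\item If $\phi$ satisfies $\B{1/2}$, then $\delta_\nu$ is admissible.
\item If $\phi$ is ultimately monotone and satisfies $\B{2}$, then $\delta_\nu$ is admissible
if and only if $J(\phi)=\infty$. In particular, ultimate monotonicity and $\B{1}$ imply admissibility.
\end{enumerate}
\end{thm}
\begin{proof}
Let $b=1/2$ in Part 1 and $b=2$ in Part 2. By \eqref{eq:translate} and Lemma \ref{lem:basic},
$\alpha$ is bounded and Lipschitz, and
\begin{equation}\label{eq:shift}
A(t)\leq C(1+x)^bA(t-x)\quad(0\leq x\leq t),\qquad A(t)\leq e^{a|x|}A(t-x)\quad(x<0).
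\end{equation}
We verify \eqref{eq:H3} for the family in Lemma \ref{lem:general}. The range $t<0$ contributes
$O(1/N)$ by Part 2 of Lemma \ref{lem:blyth}. By \eqref{eq:good} and Minkowski's inequality, the
set of $t\in[0,T]$ with $A^*\leq C_1A$ contributes $O(1)$, provided that
\begin{equation}\label{eq:IT}
\int_0^TA(t)|\alpha(t)-\alpha(t-x)|^2dt\leq CN|x|(1+|x|)^4e^{a\max(-x,0)}.
\end{equation}
For fixed $t_0$, the range $t\leq t_0+|x|$ contributes at most $C|x|(1+|x|)^3$ to \eqref{eq:IT}.
So in proving \eqref{eq:IT} we may assume $t,t-x\geq t_0$.

[Part 1] Take $\bar A=C(1+t)^{1/2}$, so that $N\asymp T^{1/2}$. Since $A'\leq C(1+t)^{-1/2}$ for $t\geq0$,
\begin{equation}\label{eq:TV}
\int_{-\infty}^T|A'|\leq C+2\int_0^T\max(A',0)\leq C(1+T)^{1/2}.
\end{equation}
Now $|\alpha(t)-\alpha(t-x)|^2\leq C|x|\{|\alpha(t)-a|+|\alpha(t-x)-a|\}$ and
$A|\alpha-a|=|A'|$. Hence \eqref{eq:shift} and \eqref{eq:TV} give \eqref{eq:IT}.
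To handle the remaining values of $t$, note that \eqref{eq:Astar} implies
\[
A^*(t)\leq C_2A(t)+C_2\int_0^\infty e^{-x/4}|A'(t-x)|\,dx
\]
for some $C_2$. Choose $C_1=2C_2$. Where $A^*>C_1A$, the function $A^*$ is at most twice the last
term. By Part 2 of Lemma \ref{lem:blyth} and \eqref{eq:TV}, this set contributes
$O(T^{1/2}/N)=O(1)$ to \eqref{eq:H3}.

[Part 2] If $\phi\geq c_{p,n}$ ultimately, then $J(\phi)=\infty$ and Part 1 applies. Otherwise
$\alpha$ ultimately decreases to $a$. If $J(\phi)<\infty$, Theorem \ref{thm:quasi} gives
inadmissibility. Let $J(\phi)=\infty$ and take $\bar A=A$. As $A^*\leq CA$, only \eqref{eq:IT} remains.

For $t\geq t_0$, with $t_0$ large, $\psi(t)=2/(t-2/a)-\{\alpha(t)-a\}$ lies in $[0,C/t]$.
We have $A(t)=C(t-2/a)^2\exp(-\int_{t_0}^t\psi)$, so $A\psi^2$ is bounded and
$\int_{t_0}^\infty A\psi t^{-2}dt<\infty$. Since $A'\geq0$, integration by parts shows that
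$\int_{t_0}^TA\psi\psi'$ is bounded above. Using $|\alpha'|=\psi'+2(t-2/a)^{-2}$, $A\leq Ct^2$ and
$\int_{t_0}^\infty|\alpha'|<\infty$, we obtain
\begin{equation}\label{eq:energy}
\int_{t_0}^\infty A(y)|\alpha'(y)|\{\psi(y)+y^{-2}\}\,dy<\infty.
\end{equation}
For $t_0\leq t_1<t_2=t_1+|x|$,
\[
\{\alpha(t_1)-\alpha(t_2)\}^2=2\int_{t_1}^{t_2}|\alpha'(y)|\{\alpha(t_1)-\alpha(y)\}dy
\leq C(1+|x|)^2\int_{t_1}^{t_2}|\alpha'(y)|\{\psi(y)+y^{-2}\}dy.
\]
Also $A(t_1)\leq A(t_2)\leq C(1+|x|)^2A(y)$ for these $y$. Fubini's theorem and
\eqref{eq:energy} give \eqref{eq:IT}.
\end{proof}

\subsection{Scale mixtures of normals}
Under \eqref{eq:mixture}, with $0<\int\xi^{p/2}\Pi(d\xi)<\infty$, we have
$f(y)=y^{p/2-1}\int\xi^{p/2}e^{-\xi y}\Pi(d\xi)/\Gamma(p/2)$. Put $f_1(y)=y^{a-1}f(y)/\Gamma(a)$ and
\begin{equation}\label{eq:M}
M(\zeta)=\int_0^\infty e^{-\zeta y}f_1(y)\,dy=C\int\frac{\xi^{p/2}\,\Pi(d\xi)}{(\zeta+\xi)^q}.
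\end{equation}
At $\zeta=e^{-t}$ we have $M=e^{at}A(t)$ and $-\zeta M'/M=\alpha(t)$. Hence $\alpha\leq q$ and
$\phi\geq0$. The function $M$ extends analytically to $\mathbb{C}\setminus(-\infty,0]$, and this
allows a much better choice of $h$.

\begin{lemma}\label{lem:mixture}
Assume \eqref{eq:mixture} and $\alpha(t)\to a$ as $t\to\infty$. There are $t_0$ and a family
satisfying \ref{H1} and \ref{H2} such that $\cE_h(t)\leq Ce^{-t}/N$ for $t\geq t_0$.
\end{lemma}
\begin{proof}See Appendix \ref{ap:mixture}.\end{proof}

\begin{thm}\label{thm:mixture}
Assume \eqref{eq:mixture}, and suppose that $\lim_{w\to\infty}\phi(w)$ exists in $[0,\infty]$.
Then the generalized Bayes estimator $\delta_\phi$ is admissible if and only if $J(\phi)=\infty$.
\end{thm}
\begin{proof}
If the limit exceeds $c_{p,n}$, then $J(\phi)=\infty$ and Part 1 of Theorem \ref{thm:main} applies.
Otherwise $\phi$ is bounded, and $J(\phi)<\infty$ gives inadmissibility by Theorem
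\ref{thm:quasi}. In the remaining case $J(\phi)=\infty$, so the limit must equal $c_{p,n}$.
Apply Lemma \ref{lem:blyth} with $\bar A=A$, using Lemma \ref{lem:mixture} for $t\geq t_0$ and
$\cE_h\leq CA^*/N$ for $t<t_0$.
\end{proof}

To compare with the case of known variance, we recall the test of \citet{Brown71}. The
generalized Bayes estimator of $\mu$ based on one $N_p(\mu,I_p)$ observation is inadmissible if
$\int^\infty dy/\{yf(y)\}<\infty$. It is admissible if this integral diverges and its risk is bounded.

\begin{corollary}\label{cor}
Let $\Pi(d\xi)=\xi^\kappa L(1/\xi)d\xi$, where $\kappa>-p/2-1$ and $L\geq0$ is locally integrable
on $[1,\infty)$ and slowly varying at infinity. The generalized Bayes estimator is admissible if and only if
\begin{equation}\label{eq:Ltest}
\int^\infty\frac{y^{\kappa+1}}{L(y)}\,dy=\infty,
\end{equation}
that is, if and only if the same prior on $\mu$ gives an admissible estimator under known variance.
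For $\kappa=-2$ and $L(y)=(\log y)^b$ with $b>0$, this means $b\leq1$.
\end{corollary}
\begin{proof}
We use Karamata's Abelian theorem and the monotone density theorem
\citep[Section 1.7]{BGT87}. They give $f(y)\sim Cy^{-\kappa-2}L(y)$, regular variation of $M$
at $0$, and $\alpha\to\max(a-\kappa-2,0)$. When $\kappa=-2$ they also give $A(t)\sim f(e^t)$.
So \eqref{eq:Ltest} is equivalent both to $J(\phi)=\infty$ and to divergence of Brown's integral.
Likewise $yf'(y)/f(y)$ is bounded, so the risk under known variance is bounded.
\end{proof}

\section{Quasi-admissible estimators that are inadmissible}\label{sec:counter}
The examples in this section are admissible among equivariant estimators, so the improvement must
depend on $r$ as well as $t$. Define
\[
K(x)=\frac{\exp(ax-e^x)}{\Gamma(a)},\qquad \cK F(\tau)=\int F(t)K(\tau-t)\,dt.
\]
Consider an increasing sequence of compact intervals $I_k\subset(0,\infty)$ whose lengths $|I_k|$ and
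gaps are at least $1$. Let $R_k$ be the integral of $1/A$ over the gap between $I_{k-1}$ and $I_k$.

\begin{lemma}\label{lem:dominate}
Suppose $\alpha$ is bounded and $\inf_{t\geq0}A(t)>0$. Let $F_k$ be bounded and vanish off $I_k$,
with $\cK F_k\geq0$. Let $G_k\geq0$ be smooth, and put $\Psi_k(t,v)=A(t)F_k(t)G_k(v-\Lambda(t))$.
Suppose there are positive $H_k\to0$, increasing $N_k\geq1$ and $B_k\geq1$ such that, for large $k$,
\begin{enumerate}[label=D\arabic*]
\item\label{D1} $H_kR_k\to0$;
\item\label{D2} $H_kU_{N_k}(v)+\int\Psi_k(t,v)\,dt\leq H_{k+1}U_{N_{k+1}}(v)/4$ for all $v$;
\item\label{D3} $|\Psi_k|+|\partial_v\Psi_k|\leq B_kU_{N_{k+1}}(v)$ and
$B_k^2|I_k|^3=o(H_{k+1}\inf_{I_k}A)$.
\end{enumerate}
Then $\delta_\nu$ is inadmissible.
\end{lemma}
\begin{proof}See Appendix \ref{ap:dominate}.\end{proof}

Two of the examples come from discretizing a smooth prior on sparse intervals. Let $\varphi$ be
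the standard normal density. Take $\vartheta>0$, large points $t_k$ with $t_{k+1}\geq2t_k$, and a
function $\epsilon_0$ with $|\epsilon_0|\leq1/8$. Set
\begin{gather*}
\epsilon=\epsilon_0*\varphi,\qquad\ell(\tau)=\exp\int_0^\tau\epsilon,\qquad
A_\ell(t)=\int K(x)\ell(t+x)\,dx,\\
d_k=(\log t_k)^2,\qquad I_k=[t_k-d_k,t_k+d_k],\qquad\chi_k=1_{I_k}*\varphi,\qquad
\omega_k=(2\vartheta/\pi)\log t_k.
\end{gather*}
Let $m_k$ put mass $2\pi/\omega_k$ at each point of $t_k+(2\pi/\omega_k)\mathbb{Z}$. As $\sum\chi_k\leq1$,
\begin{equation}\label{eq:m}
m(d\tau)=\ell(\tau)\Bigl[d\tau+\sum\nolimits_k\chi_k(\tau)\{m_k(d\tau)-d\tau\}\Bigr]
\end{equation}
is a positive measure. Let $\nu$ be the image of $e^\tau m(d\tau)$, $\tau\geq0$, under
$\lambda=e^\tau-1$, plus an atom of any fixed mass at $\lambda=0$. Write
\begin{equation}\label{eq:local}
\tilde A_k(x)=A(t_k+x)/\ell(t_k),\qquad\tilde\Lambda_k(x)=\{ax+\log\tilde A_k(x)\}/q.
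\end{equation}
The notation $O(t^{-\infty})$ means $O(t^{-i})$ for every $i$.

\begin{lemma}\label{lem:lattice}
Suppose $\inf_{\tau\geq0}\ell(\tau)>0$, and $|\epsilon_0(t)|\leq Ct_k^{-2\vartheta/3}$ for $|t-t_k|\leq4d_k$.
\begin{enumerate}
\item For $i=0,1,2$, as $t\to\infty$, the quantity $|(\log A-\log A_\ell)^{(i)}(t)|$ is at most
$t_k^{-\vartheta+o(1)}$ when $|t-t_k|\leq2d_k$, and is $O(t^{-\infty})$ outside these intervals.
\item For large $k$ there is $\tilde F_k$ vanishing off $[-d_k,d_k]$, with $\cK\tilde F_k\geq0$
and $|\tilde F_k|\leq t_k^{\vartheta+o(1)}$, whose moments $Q_i=\int\tilde F_k\tilde A_k\tilde\Lambda_k^i\,dx$ satisfy
\[
Q_0=O(t_k^{-\infty}),\qquad Q_1=1,\qquad|Q_i|\leq t_k^{o(1)}\ \text{ for each fixed }i\geq2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{ap:lattice}.\end{proof}

\begin{thm}\label{thm:counter}
In each of the following cases there is an inadmissible generalized Bayes estimator
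$\delta_\nu=\delta_\phi$ that is quasi-admissible and is admissible within the class
\eqref{eq:delta}. Its $\phi$ is bounded and nonnegative, with $J(\phi)=\infty$.
\begin{enumerate}
\item For any given $b>1/2$: $\phi$ tends to $c_{p,n}$ and satisfies $\B{b}$.
\item For any given $b>2$: $\phi$ ultimately increases to $c_{p,n}$ and satisfies $\B{b}$.
\item For $p+n\geq5$: the prior has the form \eqref{eq:mixture} and gives an admissible estimator
under known variance.
\end{enumerate}
\end{thm}
\begin{proof}
Each example will have $A\asymp\ell$ on $[0,\infty)$, with $(\log\ell)'\to0$ and
$\int_0^\infty1/\ell=\infty$. Theorem \ref{thm:quasi} and Part 3 of Lemma \ref{lem:blyth} then
give the two optimality properties. The index $k$ starts at a sufficiently large value.

To apply Lemma \ref{lem:dominate} we choose $2N_k\leq N_k'\leq N_{k+1}$ and set
\[
\Theta_k(v)=H_kU_{N_k'}(v)\int_{-\infty}^vU_{N_k}.
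\]
For real $v$ and complex $|z|\leq N_k$,
\begin{equation}\label{eq:Theta}
|\Theta_k^{(i)}(v+z)|\leq C_iH_kN_k^{1-i}U_{N_k'}(v),\qquad
|\Theta_k'(v)-H_kU_{N_k}(v)|\leq CH_k\frac{N_k}{N_k'}U_{N_k'}(v).
\end{equation}
The first bound is Cauchy's estimate, and the second uses $1-U_{N_k'}(v)\leq|v|/N_k'$. We take
$F_k(t)=\tilde F_k(t-t_k)/\ell(t_k)$ and $G_k(v)=\Theta_k(v+\{at_k+\log\ell(t_k)\}/q)$, so that
\begin{equation}\label{eq:flux}
\Psi_k(t_k+x,v)=\tilde F_k(x)\tilde A_k(x)\Theta_k(v-\tilde\Lambda_k(x)).
\end{equation}
In Parts 1 and 2, $\tilde F_k$ comes from Lemma \ref{lem:lattice}, $N_k$ is a fixed positive power
of $t_k$, and $N_k'\leq N_k^{3/2}$. Since $|\tilde\Lambda_k|\leq Cd_k$ on $[-d_k,d_k]$, a Taylor
expansion of sufficiently high fixed order gives
\[
\Bigl|\int\Psi_k(t,v)\,dt+\Theta_k'(v)\Bigr|\leq t_k^{o(1)}H_kN_k^{-1}U_{N_k'}(v).
\]
Hence \ref{D2} holds if $H_kN_k/N_k'=o(H_{k+1})$, and in \ref{D3} we may take
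$B_k=t_k^{\vartheta+o(1)}\max(1,H_kN_k)$.

We also use the probability density $p_t(x)=K(x)\ell(t+x)/A_\ell(t)$, which lies between constant
multiples of $K(x)e^{-|x|/8}$ and $K(x)e^{|x|/8}$. We have
\begin{equation}\label{eq:logA}
(\log A_\ell)'=\int\epsilon(t+x)p_t(x)dx,\qquad
(\log A_\ell)''=\int\epsilon'(t+x)p_t(x)dx+\operatorname{Var}_{p_t}\{\epsilon(t+\cdot)\}.
\end{equation}
Below, $t_*$ is a large constant.

[Part 1] Fix $1/2<b'<\min(b,1)$ and $0<\gamma<(b'-1/2)/3$. Take
\[
t_k=e^{k^2},\qquad\vartheta=\gamma,\qquad
\epsilon_0(t)=\frac{b'}{\max(t,t_*)}-\sum\nolimits_kt_k^{-2\gamma/3}1\{|t-t_k|\leq3d_k\}.
\]
Then $A\asymp\ell\asymp t^{b'}$. By \eqref{eq:logA}, $(\log A_\ell)'\leq\{b'+o(1)\}/t$, and
$(\log A_\ell)'\leq-C^{-1}t_k^{-2\gamma/3}$ for $|t-t_k|\leq2d_k$. Part 1 of Lemma
\ref{lem:lattice} therefore gives $\alpha\to a$ and $\alpha-a\leq b/t$ for large $t$, hence $\B{b}$.

Take $N_k=t_k^{1/2}$, $N_k'=N_{k+1}$ and $H_k=t_k^{\gamma-1/2}$. Then \ref{D1} holds because
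$R_k\leq Ct_k^{1-b'}$, and \ref{D2} holds because $t_k/t_{k+1}\to0$. For \ref{D3}, compare
$B_k^2=t_k^{4\gamma+o(1)}$ with $H_{k+1}\inf_{I_k}A=t_k^{b'-1/2+\gamma+o(1)}$.

[Part 2] Fix $2<b'<\min(b,3)$ and $0<\gamma<(b'-2)/11$. Take $t_k=\exp(k!)$, $\vartheta=1+\gamma$
and $\epsilon_0=b'/\varrho$. Here $\varrho(t)=\max(t,t_*)$, except that on
$[t_k-3d_k,2t_k^{b'}]$ it interpolates linearly between the points
\[
(t_k-3d_k,\,t_k-3d_k),\quad(t_k+3d_k,\,2t_k),\quad(t_k+4d_k,\,t_k^{b'}),\quad(2t_k^{b'},\,2t_k^{b'}).
\]
Then $\epsilon_0$ is nonincreasing, and for $t>t_*$ we have $\epsilon_0\leq b'/t$ and
$-\epsilon_0'\geq C^{-1}t^{-2b'}$. For $|t-t_k|\leq3d_k$ we have $-\epsilon_0'\geq1/(Ct_kd_k)$.
The tail of $p_t$ beyond $x$, away from the origin, is at most $Cp_t(x)$. Therefore
\[
\operatorname{Var}_{p_t}\{\epsilon(t+\cdot)\}\leq\frac{b'}{t_*}\int|\epsilon(t+x)-\epsilon(t)|p_t(x)dx
\leq\frac{C}{t_*}\int|\epsilon'(t+x)|p_t(x)dx,
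\]
with $C$ independent of $t_*$. For large $t_*$, \eqref{eq:logA} gives
$(\log A_\ell)''\leq-C^{-1}t^{-2b'}$ for large $t$, and $(\log A_\ell)''\leq-1/(Ct_kd_k)$ for
$|t-t_k|\leq2d_k$. These bounds dominate the errors in Part 1 of Lemma \ref{lem:lattice}. So
$\alpha$ ultimately decreases to $a$, and $\alpha-a\leq\{b'+o(1)\}/t$, which gives $\B{b}$.

We have $t_k^{b'-o(1)}\leq\ell(t_k)\leq Ct_k^{b'}$. The function $\ell$ stays comparable to
$\ell(t_k)$ on $[t_k,2t_k^{b'}]$, and then grows like $t^{b'}$ up to $t_{k+1}$. Thus
$C^{-1}\leq R_{k+1}\leq t_k^{o(1)}$, and in particular $J(\phi)=\infty$. Take
$N_k=t_k^{4\gamma}$, $N_k'=t_k^{6\gamma}$ and $H_{k+1}=t_k^{-\gamma}$. Then \ref{D1} and \ref{D2}
hold. So does \ref{D3}, since $B_k^2\leq t_k^{2+10\gamma+o(1)}$ and
$H_{k+1}\inf_{I_k}A=t_k^{b'-\gamma+o(1)}$.

In both parts the atom at zero can be chosen to make $\phi\geq0$. If its mass is $c_0$, write
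$A=A_1+c_0A_0$, where $A_0=Cw^{p/2-1}(1+w)^{-q}$ and $A_1,\alpha_1$ correspond to the rest of the prior. Then
\[
(q-\alpha)A=(q-\alpha_1)A_1+c_0qwA_0/(1+w).
\]
The first term is positive for large $w$ and is $O(wA_0)$ for bounded $w$. So $\alpha\leq q$ when
$c_0$ is large.

[Part 3] Since $q>2$, for large $\xi_0$ there is $\zeta$ with $\RE\zeta>0$ and
$\arg(\zeta+1)-\arg(\zeta+\xi_0)=\pi/q$. Hence $c_1(\zeta+1)^{-q}+c_2(\zeta+\xi_0)^{-q}$ vanishes
there for suitable $c_1,c_2>0$. Multiply both coefficients by a large constant. By Hurwitz's
theorem we get a measure $m_0$ with two atoms such that
\[
M_0(\zeta)=C\int_{\mathbb{R}}e^{-(q-a)\tau}(\zeta+e^{-\tau})^{-q}\{d\tau+m_0(d\tau)\}
\]
has a zero in the right half-plane. Here $C$ is the constant in \eqref{eq:M}.

Choose simply connected domains $\mathcal{O}_+$ and $\mathcal{O}_-$ whose closures are compact
subsets of the right half-plane free of zeros of $M_0$. We require that both contain $[1,2]$ and
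a point $\zeta_1$, and that the continuations of $q^{-1}\log M_0$ from $[1,2]$ are bounded and take
different values $\Lambda_\pm$ at $\zeta_1$. Thin neighborhoods of two arcs that pass on opposite
sides of one zero will do. Put $c_*=1/\{M_0(\zeta_1)(\Lambda_+-\Lambda_-)\}$.

By the identity theorem, the functionals given by integration against bounded functions on
$[1,2]$ are dense in the dual of the Hilbert space of square-integrable analytic functions on
$\mathcal{O}_\pm$. So for each $\varepsilon>0$ there are such functionals $P_\pm$ with
\[
|P_\pm[g]-c_*g(\zeta_1)|\leq(\varepsilon/2)\sup\nolimits_{\mathcal{O}_\pm}|g|
\quad\text{for all bounded analytic }g\text{ on }\mathcal{O}_\pm.
\]
Let $\zeta_0>0$ be a lower bound for $\RE\zeta$ on both domains. On real functions, let $P$ be
$\RE(P_+-P_-)$ plus $\varepsilon$ times the average over $[\zeta_0/2,\zeta_0]$. Then
$P[e^{-\zeta y}]\geq0$ for all $y>0$. Writing $P[g]=\int\tilde F(x)e^{-ax}g(e^{-x})dx$, this says
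that $\cK\tilde F\geq0$. The function $\tilde F$ is bounded, and vanishes off a compact interval
$I$, of length at least $1$, that does not depend on $\varepsilon$.

Take $H_k=1/k$, $N_k=n_0^k$ and $N_k'=N_{k+1}$, and let $\tilde F_k$ correspond to
$\varepsilon=N_k^{-2}$. By \eqref{eq:Theta},
\[
P[M_0\,\Theta_k(v-q^{-1}\log M_0)]=-\Theta_k'(v)+O(H_k/N_k)U_{N_{k+1}}(v).
\]
Suppose for the moment that $\tilde A_k(x)$ in \eqref{eq:local} and \eqref{eq:flux} were exactly
$e^{-ax}M_0(e^{-x})$. Then \ref{D2} would hold with $1/8$ in place of $1/4$, for a large fixed
$n_0$ and all large $k$.

Now let $\ell$ be continuous and equal to $\ell_k$ on an interval of length $\ell_k$ centered at
$t_k$, where $\ell_k\geq k$ is increasing. Between the $k$th interval and the next, let $\log\ell$
have slope $1/(k+4)$, and before the first let $\ell$ be constant. Let $\Pi$ be the image under
$\xi=e^{-\tau}$ of
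\[
e^\tau\Bigl\{\ell(\tau)d\tau+\sum\nolimits_k\ell_k\,m_0(d\tau-t_k)\Bigr\},\qquad\tau\geq0.
\]
As $\ell_k\to\infty$, $\tilde A_k(x)\to e^{-ax}M_0(e^{-x})$ uniformly on $I$. The convergence is
uniform in the choice of the other $\ell_i$, since $\ell(t_k+x)\leq\ell_ke^{|x|/4}$. The functions
$\tilde F_k$ and $\Theta_k$ do not depend on $\ell_k$. So \ref{D2} and \ref{D3} hold, with
$I_k=t_k+I$, once each $\ell_k$ is large enough.

Finally $A(t)\asymp\alpha(t)A(t)\asymp f(e^t)\asymp\ell(t)$ for $t\geq0$, and $yf'(y)/f(y)$ is
bounded. Hence $\phi$ is bounded and $R_k\asymp1$. This gives \ref{D1}, $J(\phi)=\infty$ and, by
Brown's test, admissibility under known variance.
\end{proof}

\section{Concluding remark}\label{sec:cr}
The boundary $c_{p,n}-\beta_\star/\log w$ of \citet{MS17} is the true admissibility boundary for
generalized Bayes estimators with ultimately monotone $\phi$, and the boundary itself lies on the
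admissible side. The constant $1$ cannot be raised. Indeed, the construction of Section
\ref{sec:counter} with no lattices and $\epsilon_0=b'/\max(t,t_*)$, $1<b'<b$, gives an ultimately
increasing $\phi$ satisfying $\B{b}$ with $J(\phi)<\infty$. Without monotonicity, the best lower
bound of this form that guarantees admissibility is $c_{p,n}-\beta_\star/(2\log w)$.

Theorem \ref{thm:counter} shows that the test $J(\phi)=\infty$ does not characterize admissibility
for all priors. We have not found a condition that does, and we have treated only normal sampling.

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{lem:basic}}\label{ap:basic}
Let $u=\log\eta$. The posterior of $(\mu,u)$ is proportional to
\[
\exp\bigl(qu-\|e^{u/2}x-\mu\|^2/2-e^us/2\bigr)
\]
times the product of $du$ and the prior of $\mu$. All polynomial moments of $(\mu,\eta)$ are finite.
Multiply the prior by a bounded weight $H(\lambda,u)\geq0$ with $|\partial_uH|\leq CH$. By symmetry
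the resulting Bayes estimator has the form $\delta_H=(1-\phi_H/w)x$, where $\phi_H$ depends on $(t,r)$.
The $u$-derivative of the exponent is $q-Z-\eta x^\top(x-\theta)/2$. Integration by parts in $u$
therefore gives, with expectations under the original posterior,
\begin{equation}\label{eq:phiH}
(1+\phi_H)E[ZH]=E[qH+\partial_uH].
\end{equation}
With $H=1$ this is $\alpha=E_t[Z]$.

A change of variables shows that the marginal measure of $(t,r)$ is $(n/2)wA(t)\,dt\,dr$, with $A$
as in \eqref{eq:Aint}, and that the posterior of $(\lambda,Z)$ is
\begin{equation}\label{eq:post}
z^{a-1}e^{-z}f_\lambda(e^tz)\,dz\,\nu(d\lambda)/\{\Gamma(a)A(t)\}.
\end{equation}
Consequently, for $y>-1$,
\begin{equation}\label{eq:laplace}
E_t[e^{-yZ}]=(1+y)^{-a}A(t-\log(1+y))/A(t).
\end{equation}
Differentiating at $y=0$ gives $A'=(\alpha-a)A$ and $\alpha'=\operatorname{Var}_t(Z)-\alpha$.
The Poisson expansion of $f_\lambda$ shows that $A$ is $w^{p/2-1}(1+w)^{-q}$ times a power series
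in $w/(1+w)$ with nonnegative coefficients and positive constant term. So $(1+w)\alpha-q$ is
analytic in $w\geq0$, nonnegative, and zero at $w=0$. This proves Part 1.

For Part 2, take $y=-1/2$ in \eqref{eq:laplace}. If $\phi$ is also bounded, then $w\phi'(w)$ is
bounded, and $\phi\in\varPhi$ because $E[1/W]<\infty$.

For \eqref{eq:Astar}, integrate \eqref{eq:laplace} against $y^{1/4}dy$ over $y>0$ and use $a\geq3/2$.
As $t\to-\infty$, $A(t)\sim Ce^{(p/2-1)t}$ and $\alpha\to q>a$. This gives the integrability of $A^*$.
If also $\alpha\to a$ at $+\infty$, then $A(t-x)\leq Ce^{x/8}A(t)$ for $x\geq0$, whence $A^*\leq CA$.

\subsection{Proof of Lemma \ref{lem:blyth}}\label{ap:blyth}
\subsubsection{Preliminary bounds}
Put $\tau_\lambda=\log(1+\lambda)$ and $d=|\log Y-\tau_\lambda|$, and write $E^\lambda$ for
expectation under $f_\lambda$. For every $i$,
\begin{equation}\label{eq:moment}
\sup_{\lambda\geq0}E^\lambda\Bigl[\Bigl(1+\frac{1+\lambda}{Y}\Bigr)e^{d/4}
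\bigl(1+d\sqrt{1+\lambda}\bigr)^i\Bigr]<\infty.
\end{equation}
Indeed $|Y^{1/2}-\lambda^{1/2}|\leq R$, where $2R^2\sim\chi_p^2$. For $\lambda\geq1$, on the event
$R\leq\lambda^{1/2}/2$ we have $d\leq C$ and $d\sqrt{1+\lambda}\leq C(1+R)$. The complementary
event has probability exponentially small in $\lambda$. That event and the range $\lambda<1$ are
handled by H\"older's inequality, since $\sup_\lambda E^\lambda[Y^{-7/5}]<\infty$ for $p\geq3$.

With $K$ as in Section \ref{sec:counter}, formula \eqref{eq:Aint} can be written as
\begin{equation}\label{eq:AK}
A(t)=\int E^\lambda[Y^{-1}K(\log Y-t)]\,\nu(d\lambda).
\end{equation}
By \eqref{eq:moment}, $d$ is bounded in probability uniformly in $\lambda$. Hence
\begin{equation}\label{eq:block}
\int_{i\leq\tau_\lambda<i+1}\frac{\nu(d\lambda)}{1+\lambda}\leq CA(i)\leq C\bar A(i),\qquad i=0,1,\dots.
\end{equation}

\subsubsection{Part 1}
Let $\chi(t)$ equal $1$ for $t\leq0$, $N^{-1}\int_t^T1/\bar A$ on $[0,T]$, and $0$ for $t\geq T$.
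Use the weight
\[
H(\lambda,u)=\chi^2(\tau_\lambda)\,h(\tau_\lambda,\tau_\lambda-u).
\]
The weighted prior is finite and has bounded support in $\lambda$. Since $|\phi|\leq\max(1,w)$,
the risk of $\delta_\nu$ is $O(1+\lambda)$, so its Bayes risk is finite.

Let $\mathfrak m$ be the marginal measure multiplied by $E[\eta\mid x,s]$, and let
$\bar H=E[\eta H\mid x,s]/E[\eta\mid x,s]\leq2$. By dominated convergence, $\bar H\to1$ and
$\delta_H\to\delta_\nu$ pointwise as $T\to\infty$. By \eqref{eq:phiH},
\begin{equation}\label{eq:BH}
\mathcal{B}:=\int\|\delta_H-\delta_\nu\|^2\bar H\,d\mathfrak m
=n\iint A(t)\frac{(E[q(1-Z/\alpha)H+\partial_uH])^2}{E[ZH]}\,dt\,dr.
\end{equation}
It suffices to prove $\mathcal{B}=O(1)$. To see this, let $\delta'$ have risk at most that of
$\delta_\nu$. Comparing Bayes risks gives
\[
\int\|\delta'-\delta_\nu\|^2\bar H\,d\mathfrak m\leq
2\int(\delta'-\delta_\nu)^\top(\delta_H-\delta_\nu)\bar H\,d\mathfrak m,
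\]
and the left side is at most $4\mathcal{B}$. By Fatou's lemma, $\delta'-\delta_\nu\in L^2(\mathfrak m)$.
The functions $(\delta_H-\delta_\nu)\bar H$ are bounded in $L^2(\mathfrak m)$ and tend to zero
pointwise, hence weakly. A second use of Fatou's lemma gives $\delta'=\delta_\nu$ almost everywhere.

Fix $(t,r)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ now refer to $L^2$ of the posterior
reweighted by $Z/\alpha$. Define
\begin{gather*}
\rho_1=\chi(\tau_\lambda)h^{1/2}(\tau_\lambda,r+\tau_\lambda-\log Y),\qquad
\rho_2=\chi(t)h^{1/2}(\log Y,r),\\
\rho_i^*=q(1/Z-1/\alpha)\rho_i-2\partial_r\rho_i/Z.
\end{gather*}
The integrand in \eqref{eq:BH} is $\alpha A\langle\rho_1,\rho_1^*\rangle^2/\|\rho_1\|^2$. For
$t<T$, the same expression with index $2$ integrates over $r$ to $\chi^2(t)\cE_h(t)$. In any Hilbert space,
\begin{equation}\label{eq:hilbert}
\frac{|\langle\rho_1,\rho_1^*\rangle|}{\|\rho_1\|}\leq
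\frac{|\langle\rho_2,\rho_2^*\rangle|}{\|\rho_2\|}+\|\rho_1^*-\rho_2^*\|
+2\|\rho_1-\rho_2\|\frac{\|\rho_2^*\|}{\|\rho_2\|}.
\end{equation}
For $t\geq T$ we have $\rho_2=\rho_2^*=0$, and only the middle term is needed. In view of
\eqref{eq:H3}, it remains to bound the last two terms.

Let $\varepsilon=10^{-3}$, extend $\bar A$ as a constant to $t<0$, and put
\[
\psi(t)=\frac{e^{-\varepsilon\max(t-T,0)}}{\bar A(t)},\qquad
\Xi=e^{4\varepsilon(|\log Z|+d)}\bigl(1+d\sqrt{1+\lambda}\bigr),\qquad\Omega=\max(1/Z,\Xi^{24}).
\]
Then $N|\chi'|\leq\psi$ and $\psi(t')\leq C\psi(t)e^{2\varepsilon|t-t'|}$. Since
$|t-\tau_\lambda|\leq|\log Z|+d$, taking $t'=0$ gives
$1\leq C\psi(t)e^{2\varepsilon(|\log Z|+d)}\sqrt{1+\lambda}$. With $h_0=h(t,r)$, these facts and
\ref{H2} yield, for large $N$,
\begin{gather*}
|\rho_1-\rho_2|+|\partial_r\rho_1-\partial_r\rho_2|\leq CN^{-1}h_0^{1/2}\psi(t)\,\Xi,\\
\chi(t)h_0^{1/2}/\Xi\leq\rho_2\leq\chi(t)h_0^{1/2}\,\Xi,\qquad|\rho_2^*|\leq C(1/Z+1/\alpha)\rho_2.
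\end{gather*}
Now $1/\alpha=\langle1,1/Z\rangle\leq\|\Omega\|$ and $1/\|\Xi^{-1}\|\leq\|\Xi\|$. Also
$\|\Omega^x\|\|\Omega^y\|\leq\|\Omega^{x+y}\|$ for $x,y\geq0$. So the last two terms of
\eqref{eq:hilbert} are at most $CN^{-1}h_0^{1/2}\psi(t)\|\Omega^{9/8}\|$.
By \ref{H1}, \eqref{eq:post} and $\psi(t)\leq C\psi(\tau_\lambda)\Xi$, their contribution to
$\mathcal{B}$ is at most
\[
\frac CN\int\psi^2(\tau_\lambda)\int_0^\infty z^ae^{-z}
E^\lambda\bigl[Y^{-1}\Xi^2(z^{-9/4}+\Xi^{54})\bigr]dz\,\nu(d\lambda).
\]
The inner integral is $O(1/(1+\lambda))$ by \eqref{eq:moment}, because $a\geq3/2$ and
$224\varepsilon<1/4$. By \eqref{eq:block}, the contribution is at most
$CN^{-1}\sum_{i\geq0}\psi^2(i)\bar A(i)=O(1)$.

\subsubsection{Parts 2 and 3}
Since $E_t[1-Z/\alpha]=0$, we have $E_t[\mathcal{L}h]=E_t[q(1-Z/\alpha)(h-h_0)-\partial_rh]$.
Put $\Omega_0=e^{|\log Z|}$. For large $N$, \ref{H2} gives
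\[
|E_t[\mathcal{L}h]|\leq CN^{-1}\alpha h_0\|\Omega_0^{25/24}\|,\qquad
E_t[Zh]\geq\alpha h_0/\|\Omega_0^{1/24}\|.
\]
Hence $\cE_h\leq CN^{-1}\alpha A\|\Omega_0^{9/8}\|^2\leq CN^{-1}AE_t[Z^{-5/4}+Z^{13/4}]$.
As $E_t[Z^{13/4}]\leq C$ and $E_t[Z^{-5/4}]\geq\alpha^{-5/4}\geq C^{-1}$, Part 2 follows.

For Part 3, take $h\equiv1$. The risk of an equivariant estimator depends only on $\lambda$.
Because $r=\log Y-u$, its integral against $\chi^2(\tau_\lambda)\nu(d\lambda)$ equals the
$H$-weighted posterior loss integrated over the strip $0\leq r\leq1$. Repeat the proof of Part 1
on this strip. Now $\langle\rho_2,\rho_2^*\rangle=0$ and $\int_0^1h_0\,dr=1$, so $\mathcal{B}=O(1/N)$.

\subsection{Proof of Lemma \ref{lem:general}}\label{ap:general}
Conditions \ref{H1} and \ref{H2} hold because $\Lambda'$ is bounded. Fix $t$ with
$E_t[Z^{-5/4}]\leq C_1$. Write $\alpha=\alpha(t)$, and let $\mathcal{D}$ be the integral in
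\eqref{eq:good}. Then $\alpha\geq C^{-1}$, all positive moments of $Z$ are bounded, and
$E_t[e^{-yZ}]\leq C(1+y)^{-5/4}$ for $y\geq0$.

Differentiating \eqref{eq:laplace} gives
\[
E_t[\{\alpha-(1+y)Z\}e^{-yZ}]=\{\alpha(t)-\alpha(t-\log(1+y))\}E_t[e^{-yZ}].
\]
Multiply by $y^{-\zeta-1}/\Gamma(-\zeta)$ and integrate over $y>0$. For $-1<\RE\zeta<0$ we get
\[
E_t[(\zeta+\alpha-Z)Z^\zeta]=\frac1{\Gamma(-\zeta)}\int_0^\infty
y^{-\zeta-1}\{\alpha(t)-\alpha(t-\log(1+y))\}E_t[e^{-yZ}]\,dy.
\]
Both sides are analytic for $|\RE\zeta|<1$, since $\alpha(\cdot)$ is Lipschitz, so the identity
holds in that strip. Substitute $y=e^x-1$ and use Stirling's formula. For $|\RE\zeta|\leq1/4$,
\begin{equation}\label{eq:mellin}
|E_t[(\zeta+\alpha-Z)Z^\zeta]|\leq C|\zeta|e^{2|\zeta|}\mathcal{D}.
\end{equation}
Next, for $|\RE z|\sup\Lambda'\leq1/4$, consider
\[
\mathcal{R}(z)=E_t\bigl[(z+q-qZ/\alpha)\,e^{z\{\Lambda(t+\log Z)-\Lambda(t)\}}\bigr].
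\]
Replacing the exponential by $Z^\zeta$ with $\zeta=z\alpha/q$ gives $q/\alpha$ times the expectation
in \eqref{eq:mellin}. The error is at most
\[
C|z|(1+|z|)\,E_t\Bigl[(1+Z)e^{|\log Z|/4}\Bigl|\int_0^{\log Z}|\alpha(t+x)-\alpha(t)|\,dx\Bigr|\Bigr]
\leq C|z|(1+|z|)\mathcal{D},
\]
by Fubini's theorem and Markov's inequality. Thus $|\mathcal{R}(z)|\leq C|z|e^{C|z|}\mathcal{D}$.

Finally, $\sech v=\frac12\int e^{\ii\xi v}\sech(\pi\xi/2)\,d\xi$ along either of the lines
$\IM\xi=\pm3/4$. With $v=\Lambda(t)-r$ and the appropriate sign, for large $N$,
\[
|E_t[\mathcal{L}h]|=\frac12\Bigl|\int e^{\ii\xi v/N}\mathcal{R}(\ii\xi/N)\sech(\pi\xi/2)\,d\xi\Bigr|
\leq\frac{C\mathcal{D}}{N}e^{-3|v|/(4N)}.
\]
Also $E_t[Zh]\geq C^{-1}e^{-|v|/N}$. Integrating over $r$ proves \eqref{eq:good}.

\subsection{Proof of Lemma \ref{lem:mixture}}\label{ap:mixture}
\subsubsection{Behavior of $M$ in a sector}
For $\xi>0$, $|\zeta+\xi|\geq(|\zeta|+\xi)\cos\{(\arg\zeta)/2\}$. So $|M(\zeta)|\leq CM(|\zeta|)$ in
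every sector $|\arg\zeta|\leq\pi-\varepsilon$. The functions $M(\zeta/y)/M(1/y)$ are therefore
locally bounded on the slit plane, and they tend to $\zeta^{-a}$ on the positive axis as
$y\to\infty$. By Vitali's theorem the convergence is locally uniform. Hence there is $\zeta_0\in(0,1)$
such that $M\neq0$ and $|\zeta M'/M|\leq C$ on a neighborhood of
\[
\mathcal{S}=\{0<|\zeta|\leq\zeta_0,\ |\arg\zeta|\leq3\pi/4\}.
\]
Hankel's formula gives $f_1(y)=(2\pi\ii)^{-1}\int e^{\zeta y}M(\zeta)d\zeta$. The contour runs
upward along the rays $\arg\zeta=\pm3\pi/4$, joined by the arc of radius $1/y$ that crosses the
positive axis. Dominated convergence gives $yf_1(y)/M(1/y)\to1/\Gamma(a)$. Differentiation under the
integral then gives $|yf_1'(y)|\leq Cf_1(y)$ for $y\geq1/\zeta_0$.

For such $y$, let $\mathcal{C}$ be the part of the contour in $\mathcal{S}$, and put
$\mathcal{W}=e^{\zeta y}M(\zeta)/\{2\pi\ii f_1(y)\}$. Then
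\begin{equation}\label{eq:W}
\int_{\mathcal{C}}(1+|\zeta y|)(|\mathcal{W}|+|y\partial_y\mathcal{W}|)|d\zeta|\leq C,\qquad
\Bigl|\int_{\mathcal{C}}\mathcal{W}d\zeta-1\Bigr|+\Bigl|\int_{\mathcal{C}}y\partial_y\mathcal{W}d\zeta\Bigr|
\leq Ce^{-\zeta_0y/2}.
\end{equation}
The endpoints of $\mathcal{C}$ do not depend on $y$, and in integrals of analytic functions it may
be deformed freely within $\mathcal{S}$.

\subsubsection{Construction of $h$}
The imaginary part of $\log M$ is bounded on $\mathcal{S}$. So, for large $N$,
$V(\zeta)=U_N(q^{-1}\log M(\zeta)-r)$ is analytic there. For $i\leq2$ and $\zeta,\zeta'\in\mathcal{S}$,
\begin{equation}\label{eq:V}
|\partial_r^iV(\zeta)|\leq\frac{C}{N^{i}}|V(\zeta)|,\qquad
|\partial_r^iV(\zeta)-\partial_r^iV(\zeta')|\leq\frac CN|V(\zeta')|\bigl(|\zeta/\zeta'|+|\zeta'/\zeta|\bigr).
\end{equation}
Let $\chi(y)$ be smooth, equal to $0$ for $y\leq1/\zeta_0$ and to $1$ for $y\geq2/\zeta_0$. Define the real function
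\[
h(\log y,r)=V(\zeta_0)+\chi(y)\int_{\mathcal{C}}\mathcal{W}\,\{V(\zeta)-V(\zeta_0)\}\,d\zeta.
\]
For $y\geq2/\zeta_0$, add and subtract $V(1/y)$ inside the braces. By \eqref{eq:W} and \eqref{eq:V},
\[
|\partial_r^ih-\partial_r^iV(1/y)|+|\partial_\tau\partial_r^ih|\leq CV(1/y)/N,\qquad i\leq2.
\]
For $y\leq2/\zeta_0$ the same bounds hold with $V(\zeta_0)$ in place of $V(1/y)$. Hence, for large
$N$, $h$ is positive and satisfies \ref{H1} and \ref{H2}.

\subsubsection{The bound on $\cE_h$}
Let $0<\zeta\leq\zeta_0/2$ and $P(\zeta,r)=\int_0^\infty e^{-\zeta y}f_1(y)h(\log y,r)dy$. Put
$Q=M\{V-V(\zeta_0)\}$, and take a fixed $\mathcal{C}$ whose real part stays below $\zeta$. Then
\[
\int_0^\infty\frac{e^{-\zeta y}}{2\pi\ii}\int_{\mathcal{C}}e^{zy}Q(z)\,dz\,dy
=\frac1{2\pi\ii}\int_{\mathcal{C}}\frac{Q(z)}{\zeta-z}dz
=Q(\zeta)+\frac1{2\pi\ii}\int_{\mathcal{C}_0}\frac{Q(z)}{\zeta-z}dz,
\]
where $\mathcal{C}_0$ is the outer arc of $\mathcal{S}$. The correction due to $1-\chi$ involves
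only $y\leq2/\zeta_0$, and can also be computed on $\mathcal{C}_0$. By \eqref{eq:V}, $P-MV$ and its
first derivatives in $\zeta$ and $r$ are therefore $O(V(\zeta_0)/N)$.

At $\zeta=e^{-t}$ we have $Z=\zeta Y$, and so
\[
A(t)E_t[\mathcal{L}h]=\zeta^a\{qP+(q/\alpha)\zeta\partial_\zeta P-\partial_rP\}.
\]
The expression in braces vanishes when $P$ is replaced by $MV$, because $\zeta M'=-\alpha M$ and
$\zeta\partial_\zeta V=(\alpha/q)\partial_rV$. Thus $|A\,E_t[\mathcal{L}h]|\leq Ce^{-at}V(\zeta_0)/N$
for $t\geq t_0=\log(2/\zeta_0)$. By \ref{H2} and Lemma \ref{lem:basic},
$E_t[Zh]\geq C^{-1}e^{-Ct/N}V(\zeta_0)$. Since $\int V(\zeta_0)dr=\pi N$ and $A(t)=e^{o(t)}$,
\[
\cE_h(t)\leq\frac{Ce^{-2at+Ct/N}}{NA(t)}\leq\frac{Ce^{-t}}N .
\]

\subsection{Proof of Lemma \ref{lem:dominate}}\label{ap:dominate}
Discard all indices below a large $k_0$, and reset $H_{k_0}=0$ and $F_{k_0}=0$. Put
$j_k=H_kU_{N_k}$. Define $j(t,v)$ to be zero to the left of $I_{k_0}$ and to satisfy
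$\partial_tj=\Sigma+\sum_k\Psi_k$ thereafter, where
\[
\Sigma=\begin{cases}
|I_k|^{-1}\bigl(j_{k+1}/2-j_k-\int\Psi_k\,dt\bigr)&\text{on }I_k,\\
j_k/(2AR_k)&\text{on the gap before }I_k,\ k>k_0.
\end{cases}
\]
Thus $j$ moves from $j_k/2$ to $j_k$ across the gap before $I_k$, and from $j_k$ to $j_{k+1}/2$
across $I_k$. By \ref{D2}, $\Sigma\geq j_{k+1}/(4|I_k|)>0$ on $I_k$.

Put $\mathcal{Q}=|j|(|j|+|\partial_tj|+|\partial_vj|)/A$. On the gap before $I_k$,
$\mathcal{Q}\leq(4H_kR_k+H_k/A)\Sigma$. On $I_k$,
$\mathcal{Q}\leq CB_k^2|I_k|^2U_{N_{k+1}}/A$. By \ref{D1} and \ref{D3}, $\mathcal{Q}/\Sigma$ is
uniformly as small as we wish when $k_0$ is large.

Let
\[
g(t,r)=\frac{j(t,\Lambda(t)-r)}{(1+\phi)A(t)},\qquad\delta'=\Bigl(1-\frac{\phi+g}{W}\Bigr)X.
\]
Both $g$ and $\phi g$ are bounded and Lipschitz in $(t,r)$. Here we use \ref{D3}, the boundedness of
$\alpha$ and $\alpha'$, and $AR_k\geq C^{-1}$ on the gap before $I_k$. The Stein and chi-square
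identities show that the risk of $\delta_\nu$ minus that of $\delta'$ is
\[
4E\bigl[W^{-1}\bigl(\partial_t\{(1+\phi)g\}+\partial_rg+a(c_{p,n}-\phi)g
-ag^2/2+g\,\partial_tg\bigr)\bigr],
\]
with derivatives taken in the coordinates $(t,r)$. By \eqref{eq:alphaA} and \eqref{eq:v}, the first
three terms add up to $A^{-1}\partial_tj$, the derivative now being taken at fixed $v$. The last two
are $O(\mathcal{Q}/A)$. For large $k_0$ the risk difference is therefore at least
\[
2E\Bigl[\frac{\Sigma}{WA}\Bigr]+4\sum\nolimits_kE\bigl[W^{-1}F_k(\log W)G_k(-r)\bigr],
\]
with $\Sigma=0$ to the left of $I_{k_0}$. The first term is positive. The others are nonnegative,
because $r$ is a function of $X$ and
\[
E[W^{-1}F_k(\log W)\mid X]=\frac{n}{2Y}\,\cK F_k(\log Y)\geq0.
\]

\subsection{Proof of Lemma \ref{lem:lattice}}\label{ap:lattice}
\subsubsection{Part 1}
Let $A_m(t)=\int_{\mathbb{R}}K(\tau-t)m(d\tau)$, and note that $m([\tau,\tau+1])\leq C\ell(\tau)$.
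By \eqref{eq:moment} and the mean value theorem,
\[
\bigl|(1+\lambda)E^\lambda[Y^{-1}K^{(i)}(\log Y-t)]-K^{(i)}(\tau_\lambda-t)\bigr|
\leq Ce^{-\tau_\lambda/2-|\tau_\lambda-t|/4}.
\]
The atom at zero and the part of $m$ on $\tau<0$ contribute $O(e^{-at})$. So \eqref{eq:AK} gives
\begin{equation}\label{eq:Am}
A^{(i)}(t)=A_m^{(i)}(t)+O(e^{-t/4}),\qquad t\geq0,\ i\leq2.
\end{equation}
By Poisson summation,
\[
A_m(t)-A_\ell(t)=\sum_k\sum_{l\neq0}\int K(\tau-t)\ell(\tau)\chi_k(\tau)e^{\ii l\omega_k(\tau-t_k)}d\tau.
\]
The integrands are entire. For fixed $0<y<\pi/2$ we have $|K^{(i)}(x\pm\ii y)|\leq Ce^{-a|x|}$,
$|\ell(\tau\pm\ii y)|\leq C\ell(\tau)$ and $|\chi_k(\tau\pm\ii y)|\leq Ce^{-\operatorname{dist}(\tau,I_k)}$.
Shifting the contours gives
\[
|A_m^{(i)}(t)-A_\ell^{(i)}(t)|\leq C\ell(t)\sum\nolimits_ke^{-y\omega_k-\operatorname{dist}(t,I_k)}.
\]
Here $y$ may be arbitrarily close to $\pi/2$, and $e^{-\pi\omega_k/2}=t_k^{-\vartheta}$. Since
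$A_\ell\asymp\ell$ and $|A_\ell^{(i)}|\leq C\ell$, Part 1 follows.

\subsubsection{Part 2: the function $\tilde F_k$}
Write $\omega=\omega_k$ and $d=d_k$. The function
\[
\rho(x)=(1-\cos\omega x)e^{-x^2/2}=\int e^{\ii\xi x}\hat\rho(\xi)d\xi,\qquad
\hat\rho(\xi)=\varphi(\xi)-\frac{\varphi(\xi-\omega)+\varphi(\xi+\omega)}2,
\]
is nonnegative and vanishes on $(2\pi/\omega)\mathbb{Z}$. Since
$\cK[e^{zx}]=e^{zx}\Gamma(a-z)/\Gamma(a)$, the real function
\[
F(x)=\int e^{\ii\xi x}\frac{\Gamma(a)}{\Gamma(a-\ii\xi)}\hat\rho(\xi)\,d\xi
\]
satisfies $\cK F=\rho$. A contour shift and Stirling's formula give $|F(x)|\leq Be^{-(a+1)|x|}$,
where $B=C\omega^Ce^{\pi\omega/2}=t_k^{\vartheta+o(1)}$.

Let $F^\circ=(F+e^{-d/2})1_{[-d,d]}$. We claim that $\cK F^\circ\geq0$ for large $k$. For $\tau\leq d$,
\[
\int_{-d}^dK(\tau-x)dx\geq C^{-1}\min(1,e^{a\tau}),\qquad
\int_{|x|>d}|F(x)|K(\tau-x)dx\leq CBe^{-d}\min(1,e^{a\tau}).
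\]
As $Be^{-d/2}\to0$, we get $\cK F^\circ(\tau)\geq\rho(\tau)\geq0$. For $\tau>d$, note that
$F^\circ\geq e^{-d/2}/2$ on $[d/2,d]$. Hence
\[
\cK F^\circ(\tau)\geq\frac{e^{-d/2}}2\int_{d-1}^dK(\tau-x)dx-CBK(\tau-d/2).
\]
This is positive, because $K(\tau-d/2)/K(\tau-x)\leq C\exp(ad/2-e^{d/2})$ for $x\in[d-1,d]$.

\subsubsection{Part 2: the moments}
For each $i\geq0$,
\[
\cK[x^iF](x)=\sum_{l=0}^i\binom il(-1)^lx^{i-l}
\int e^{\ii\xi x}\frac{\Gamma^{(l)}(a-\ii\xi)}{\Gamma(a-\ii\xi)}\hat\rho(\xi)\,d\xi.
\]
On $|\IM\xi|\leq5/4$ the ratio of gamma functions is $O(\log^l(2+|\xi|))$. For $l=1$ it equals
$\log\omega+O(1+|\xi\mp\omega|)$ for either sign. Shifting contours gives
\begin{equation}\label{eq:KxF}
|\cK[x^iF](x)|\leq C_i(\log\omega)^ie^{-|x|},\qquad
\cK[xF](x)=(\log\omega)\cos(\omega x)e^{-x^2/2}+O(e^{-|x|}).
\end{equation}
Let $\tilde m=m(t_k+\cdot)/\ell(t_k)$, so that $\tilde m([x,x+1])\leq Ce^{|x|/8}$. On $|x|\leq d/2$,
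all but $O(t_k^{-\infty})$ of its mass lies on the lattice, where $\cos\omega x=1$, and each lattice
point has mass $\{1+o(1)\}2\pi/\omega$. By \eqref{eq:Am} and Fubini's theorem,
\[
\int x^iF^\circ\tilde A_k\,dx=\int\cK[x^iF]\,d\tilde m+O(t_k^{-\infty}),\qquad
\int x^iF^\circ dx=\int\cK[x^iF]\,dx+O(t_k^{-\infty}).
\]
By \eqref{eq:KxF}, both integrals are $O((\log\omega)^i)$. The first is $O(t_k^{-\infty})$ for
$i=0$, and is $\{\sqrt{2\pi}+o(1)\}\log\omega$ for $i=1$.

By Part 1 and the assumption on $\epsilon_0$, $|\tilde A_k-1|\leq t_k^{-2\vartheta/3+o(1)}$ on
$[-d,d]$. So for $i\geq1$, on that interval,
\[
q^i\tilde A_k\tilde\Lambda_k^i=(ax)^i\tilde A_k+i(ax)^{i-1}(\tilde A_k-1)+O(t_k^{-4\vartheta/3+o(1)}).
\]
The remainder contributes $o(1)$ after integration against $F^\circ$, since
$|F^\circ|\leq t_k^{\vartheta+o(1)}$. Thus $\int F^\circ\tilde A_k\tilde\Lambda_k^i\,dx$ is
$O(t_k^{-\infty})$ for $i=0$, is asymptotic to $(a/q)\sqrt{2\pi}\log\omega$ for $i=1$, and is
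$O((\log\omega)^i)$ in general. Dividing $F^\circ$ by the positive value at $i=1$ gives $\tilde F_k$.

\end{document}
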